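\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\cl}{cl}
\def\eps{\varepsilon}
\def\F{\mathbb{F}}

\begin{document}

\title{Independence number of hypergraphs with a forbidden intersection size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of R\"odl and \v{S}i\v{n}ajov\'a states that a $k$-graph on $n$ vertices in which any two edges share fewer than $\ell$ vertices has an independent set of size $c\,n^{(k-\ell)/(k-1)}(\log n)^{1/(k-1)}$. Bohman, Liu, and Mubayi studied the least possible independence number $g(n,k,\ell)$ when only the intersection size $\ell$ is forbidden. They conjectured that $g(n,k,\ell)/n^{(k-\ell)/(k-1)}\to\infty$ for $k\le 2\ell+1$, and their bounds for larger $k$ differ by a power of $n$.

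In this paper we disprove the conjecture and determine the exponent of $g(n,k,\ell)$ for all $\ell\ge2$ and $k\ge 2\ell+4$. The answer depends on parity. If $\ell$ is odd and $k$ is even, then $g(n,k,\ell)=\Theta(n^{\ell/(2\ell-1)})$, and this also holds for $k=2\ell$. Otherwise $g(n,k,\ell)=n^{(\ell+1)/(2\ell)+o(1)}$. As a consequence, we obtain the exponents of the corresponding Ramsey numbers of sunflowers versus cliques.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{History and main results}

Let $H$ be a $k$-uniform hypergraph, or \emph{$k$-graph}, on $n$ vertices. Its \emph{independence number} $\alpha(H)$ is the largest number of vertices that one can choose without choosing a whole edge. By sampling vertices and then deleting one from each surviving edge, Spencer \cite{Sp} showed that
\begin{equation}\label{eq:Sp}
\alpha(H)=\Omega\big(n/d^{1/(k-1)}\big)
\end{equation}
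when $H$ has average degree $d\ge1$. Ajtai, Koml\'os, Pintz, Spencer, and Szemer\'edi \cite{AKPSS} gained a factor $(\log d)^{1/(k-1)}$ for hypergraphs without short cycles. Later work, such as \cite{DLR,RSZ}, asks which other restrictions on the way edges meet give such a gain. Below, $k>\ell\ge2$ are fixed and $n\to\infty$.

An \emph{$(n,k,\ell)$-system} is a $k$-graph on $n$ vertices in which any two edges share fewer than $\ell$ vertices. R\"odl and \v{S}i\v{n}ajov\'a \cite{RS} proved that the least independence number of such a system has order $n^{(k-\ell)/(k-1)}(\log n)^{1/(k-1)}$.

In an \emph{$(n,k,\ell)$-omitting system} we only require that no two edges share exactly $\ell$ vertices. Frankl and F\"uredi \cite{FF}, studying a problem of Erd\H{o}s, showed that these systems have $O(n^{\max\{\ell,k-\ell-1\}})$ edges. Bohman, Liu, and Mubayi \cite{BLM} introduced
\[
g(n,k,\ell)=\min\{\alpha(H): H\text{ is an $(n,k,\ell)$-omitting system}\}.
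\]
For $k\le2\ell+1$, \eqref{eq:Sp} gives $g(n,k,\ell)=\Omega(n^{(k-\ell)/(k-1)})$. They conjectured that this is never tight, and proved so for $\ell=k-2$.

\begin{conjecture}[Bohman, Liu, and Mubayi \cite{BLM}]\label{conj}
If $2\le\ell<k\le2\ell+1$, then $g(n,k,\ell)/n^{\frac{k-\ell}{k-1}}\to\infty$.
\end{conjecture}

For larger $k$, the best bounds known to us leave the exponent open.

\begin{theorem}[Bohman, Liu, and Mubayi \cite{BLM}]\label{thm:BLM}
If $\ell\ge2$ and $k>2\ell+1$, then
\[
\Omega\Big(\max\big\{n^{\frac{\ell+1}{3\ell-1}},\,n^{\frac{\ell+1}{k-1}}\big\}\Big)\le g(n,k,\ell)\le O\Big(n^{\frac{\ell+1}{2\ell}}(\log n)^{\frac1\ell}\Big).
\]
\end{theorem}

They also note that the exponent $\frac{\ell+1}{3\ell-1}$ can be raised to about $0.38$ for large $\ell$. Our first result gives the exact order of $g(n,k,\ell)$ for one parity class.

\begin{theorem}\label{thm:odd}
Let $\ell\ge3$ be odd, and let $k\ge2\ell$ be even with $k\ne2\ell+2$. Then
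\[
g(n,k,\ell)=\Theta\big(n^{\frac{\ell}{2\ell-1}}\big).
\]
\end{theorem}

The case $k=2\ell$ shows that Conjecture~\ref{conj} is false for every odd $\ell\ge3$. For instance, $g(n,6,3)=\Theta(n^{3/5})$. For larger $k$, Theorem~\ref{thm:odd} improves both bounds of Theorem~\ref{thm:BLM} by a power of $n$. In the other parity classes, the upper exponent of Theorem~\ref{thm:BLM} turns out to be the right one.

\begin{theorem}\label{thm:other}
Let $\ell\ge2$ and $k\ge2\ell+4$, where $\ell$ is even or $k$ is odd. Then
\[
\Omega\big(n^{\frac{\ell+1}{2\ell}}\big)\le g(n,k,\ell)\le O\big(n^{\frac{\ell+1}{2\ell}}(\log n)^{\frac1{2\ell}}\big).
\]
\end{theorem}

Thus $g(n,k,2)=n^{3/4+o(1)}$ for every $k\ge8$. For $k\ge10$, the exponent of $g(n,k,3)$ alternates between $3/5$ and $2/3$ as $k$ grows.

Three questions remain open. We do not know whether the logarithm in Theorem~\ref{thm:other} is needed. We do not decide Conjecture~\ref{conj} for the other pairs $(k,\ell)$. Finally, for $k\in\{2\ell+2,2\ell+3\}$ we only show that the exponent lies between $1-\frac{\ell}{k-1}$ and $\frac{\ell+1}{2\ell}$.

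\subsection{Other results and technical theorem}

Let $S^k_\lambda(\ell)$ be the \emph{sunflower} with $\lambda$ edges of size $k$ that share a \emph{kernel} of size $\ell$ and are otherwise disjoint. An omitting system is the same as an $S^k_2(\ell)$-free $k$-graph. The Ramsey number $r(F,t)$ is the least $n$ such that every $F$-free $k$-graph on $n$ vertices has an independent set of size $t$.

\begin{corollary}\label{cor}
Fix $\lambda\ge2$ and let $F=S^k_\lambda(\ell)$. For $k,\ell$ as in Theorem~\ref{thm:odd}, we have $r(F,t)=\Theta(t^{2-1/\ell})$. For $k,\ell$ as in Theorem~\ref{thm:other}, we have
\[
\Omega\big((t^{2\ell}/\log t)^{\frac1{\ell+1}}\big)\le r(F,t)\le O\big(t^{\frac{2\ell}{\ell+1}}\big).
\]
\end{corollary}

All our lower bounds on the independence number come from the following theorem.

\begin{theorem}\label{thm:main}
Fix $\ell,\lambda\ge2$ and $k$, and let
\[
\pi=\begin{cases}
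\frac{\ell-1}{2\ell}&\text{if $k\ge2\ell+4$, and $\ell$ is even or $k$ is odd,}\\[2pt]
\frac{\ell-1}{2\ell-1}&\text{if $k=2\ell$, or if $k\ge2\ell+4$, $\ell$ is odd and $k$ is even,}\\[2pt]
\frac{\ell}{k-1}&\text{if $k\in\{2\ell+2,2\ell+3\}$.}
\end{cases}
\]
Then every $S^k_\lambda(\ell)$-free $k$-graph $H$ on $n$ vertices satisfies $\alpha(H)=\Omega(n^{1-\pi})$.
\end{theorem}

The proof starts from an idea of R\"odl, Sales, and Zhao \cite{RSZ}; a related splitting appears in \cite{BLM}. To find an independent set of density $p$, they turn every $(k-1)$-set of degree about $1/p$ or more into an edge of its own. They bound the number of new edges by double counting and then sample from the resulting non-uniform hypergraph. We do this for sets of all sizes at once, with threshold $p^{s-k}$ for $s$-sets. If the non-uniform hypergraph is too dense, then the entropy of a random edge gives a polymatroid with very restrictive properties. Most of our work goes into showing that no such polymatroid exists.

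The construction for Theorem~\ref{thm:odd} exploits sets of large degree in the opposite direction. Disjoint cliques are the basic obstruction to improving \eqref{eq:Sp}, and we arrange for the pairs of large degree to form such cliques. Cooper and Mubayi \cite{CM} earlier used a pigeonhole construction to rule out a logarithmic gain for a different class of hypergraphs.

\medskip
Section~\ref{sec:upper} contains the constructions and deduces our main results from Theorem~\ref{thm:main}. Section~\ref{sec:pre} reduces Theorem~\ref{thm:main} to a statement about polymatroids. In Section~\ref{sec:key} we state a key lemma and prove Theorem~\ref{thm:main}. The key lemma is proved in Section~\ref{sec:proof} for $\ell\ge3$ and in the appendix for $\ell=2$.

\medskip
\textbf{Notation.} We write $|H|$ for the number of edges of $H$ and $\deg_H(S)$ for the number of edges containing $S$. Let $[k]=\{1,\dots,k\}$, $A+x=A\cup\{x\}$ and $A-x=A\setminus\{x\}$. Implicit constants may depend on $k$, $\ell$ and $\lambda$.

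\section{Proofs of Theorems~\ref{thm:odd} and~\ref{thm:other} and Corollary~\ref{cor}}\label{sec:upper}

We need two upper bounds.

\begin{lemma}\label{lem:pairs}
If $\ell\ge3$ is odd and $k>\ell$ is even, then $g(n,k,\ell)=O(n^{\ell/(2\ell-1)})$.
\end{lemma}

\begin{lemma}\label{lem:cores}
If $k>\ell\ge2$, then $g(n,k,\ell)=O\big((n^{\ell+1}\log n)^{1/(2\ell)}\big)$.
\end{lemma}

\begin{proof}[Proofs of Theorems~\ref{thm:odd} and~\ref{thm:other} and Corollary~\ref{cor}]
The lower bounds in both theorems are Theorem~\ref{thm:main} with $\lambda=2$. The upper bounds are Lemmas~\ref{lem:pairs} and~\ref{lem:cores}. Omitting systems are $S^k_\lambda(\ell)$-free for every $\lambda\ge2$, so the same bounds hold for the least independence number of an $S^k_\lambda(\ell)$-free $k$-graph. Inverting them gives the corollary.
\end{proof}

Write $g(n)=g(n,k,\ell)$. This function is nondecreasing, because we may pass to induced subgraphs. For a large prime $q$, a \emph{curve} is the graph in $\F_q^2$ of a polynomial of degree less than $\ell$. There are $q^\ell$ curves, each point lies on $q^{\ell-1}$ of them, and two curves share at most $\ell-1$ points.

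For Lemma~\ref{lem:pairs}, put
\[
\eps=\tfrac1{4\ell},\qquad \kappa=32\ell^2+1,\qquad L=q^{\ell-1},\qquad m=4q^{\ell-2},\qquad u=\lfloor Lq^{-\eps}\rfloor.
\]
For large $q$ we have $u\ge\kappa m$.

\begin{claim}\label{cl:colour}
For large $q$, there is a graph $\Gamma$ on $q^{2\ell-3}$ vertices with a proper edge-coloring by $L$ colors such that any $s$ vertices, where $\kappa m\le s\le u$, span edges of at least $s$ colors.
\end{claim}

\begin{proof}
Let $\Gamma$ be a disjoint union of $m$ cliques, each with at most $\lceil L/4\rceil$ vertices. Each edge meets at most $L/2$ others. Color the edges one at a time, choosing uniformly among the colors that keep the coloring proper. Given the past, each color is chosen with probability at most $2/L$.

By convexity, a set of $s\ge\kappa m$ vertices spans at least $\frac s2(\frac sm-1)\ge16\ell^2s$ edges. If $s\le u$, the probability that all these edges get colors from a given set of $s$ colors is at most
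\[
(2q^{-\eps})^{16\ell^2s}=\big(2^{16\ell^2}q^{-4\ell}\big)^s.
\]
There are at most $q^{3\ell s}$ choices for the vertices and the colors. As $\sum_{s\ge1}(2^{16\ell^2}q^{-\ell})^s<1$ for large $q$, some coloring works.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
For each $z\in\F_q^2$ take a set $V_z$ of size $q^{2\ell-3}$, with these sets disjoint. Place on $V_z$ a copy $\Gamma_z$ of the graph from Claim~\ref{cl:colour}, using the $L$ curves through $z$ as colors. Define a $k$-graph $H$ on $\bigcup_zV_z$ with two kinds of edges.
\begin{itemize}
\item On each $V_z$, the \emph{inner edges} form an omitting system with independence number $g(q^{2\ell-3})$.
\item Choose a curve $\theta$, then $k/2$ distinct points $z\in\theta$, and then an edge of color $\theta$ in each of these graphs $\Gamma_z$. The union of the chosen pairs is a \emph{cross edge} of color $\theta$.
\end{itemize}

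We check that $H$ is an omitting system. Two inner edges never share exactly $\ell$ vertices. An inner edge and a cross edge share at most $2<\ell$ vertices. Two cross edges of the same color share an even number of vertices, because the colorings are proper, and $\ell$ is odd. Two cross edges of different colors meet at most $\ell-1$ common sets $V_z$. In each of these they use different pairs and so share at most one vertex.

Let $I$ be independent in $H$. Put $s_z=|I\cap V_z|$, and let $a_z$ be the number of colors on the edges of $\Gamma_z$ inside $I$. Since $I$ contains no cross edge, each curve is counted for fewer than $k/2$ points $z$. Hence $\sum_za_z\le kq^\ell/2$. We split the points $z$ into three groups.
\begin{itemize}
\item Those with $s_z<\kappa m$ contribute at most $\kappa mq^2=4\kappa q^\ell$ to $|I|$.
\item Those with $\kappa m\le s_z\le u$ have $s_z\le a_z$, so they contribute at most $kq^\ell/2$.
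\item Those with $s_z>u$ have $a_z\ge u$, so there are at most $kq^{1+\eps}$ of them. Each contributes at most $g(q^{2\ell-3})$.
\end{itemize}
Therefore, for all large primes $q$,
\begin{equation}\label{eq:rec}
g(q^{2\ell-1})\le(4\kappa+k)q^\ell+kq^{1+\eps}g(q^{2\ell-3}).
\end{equation}

Let $\beta=\ell/(2\ell-1)$, so that $2\beta\ge1+2\eps$. For each $n$ choose a prime $q$ between $n^{1/(2\ell-1)}$ and $2n^{1/(2\ell-1)}$. Fix $n_0$ such that for $n\ge n_0$ we have \eqref{eq:rec}, $q^{2\ell-3}<n$ and $2^\ell kq^{-\eps}\le\frac12$. Let $C=\max\{n_0,2^{\ell+1}(4\kappa+k)\}$. Then $g(n)\le Cn^\beta$ is trivial for $n<n_0$. For $n\ge n_0$, induction gives
\[
g(n)\le(4\kappa+k)q^\ell+Ckq^{1+\eps+\ell-2\beta}\le2^\ell\big(4\kappa+k+Ckq^{-\eps}\big)n^\beta\le Cn^\beta.\qedhere
\]
\end{proof}

The next construction follows the idea of the upper bound in \cite{BLM}, with a smaller logarithmic factor.

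\begin{proof}[Proof of Lemma~\ref{lem:cores}]
Let $n$ be large. Choose a prime $q$ between $4$ and $8$ times $(n^{\ell+1}\log n)^{1/(2\ell)}$, and let $d=\lceil n/q\rceil$. Then $k\le d\le\min\{q,2n/q\}$. Let $V$ consist of $d$ vertical lines of $\F_q^2$, so that $n\le|V|\le2n$. The curves meet $V$ in $q^\ell$ \emph{blocks} of size $d$.

In each block choose a \emph{core} of $\ell+1$ vertices, uniformly and independently. Take as edges all $k$-subsets of the block that contain its core. Two edges share more than $\ell$ vertices if they come from the same block, and fewer than $\ell$ otherwise.

Fix $S\subseteq V$ of size $s=2kq$. The intersections of $S$ with the blocks have total size $sq^{\ell-1}=2kq^\ell$. At least half of this comes from blocks that meet $S$ in at least $k$ vertices. A block meeting $S$ in $j\ge k$ vertices has its core in $S$ with probability $\binom j{\ell+1}/\binom d{\ell+1}\ge j/d^{\ell+1}$, and then $S$ contains an edge. So $S$ is independent with probability at most
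\[
\exp\Big(-\frac{sq^{\ell-1}}{2d^{\ell+1}}\Big)\le\exp\Big(-\frac{sq^{2\ell}}{2^{\ell+2}n^{\ell+1}}\Big)\le n^{-16s}.
\]
A union bound over at most $(2n)^s$ sets shows that $g(n)<2kq$.
\end{proof}

\section{Preliminary results and heavy sets}\label{sec:pre}

\subsection{Preliminary results}

A \emph{polymatroid} on $[k]$ is a nondecreasing function $h:2^{[k]}\to\mathbb R$ such that $h(\emptyset)=0$ and
\[
h(A\cup B)+h(A\cap B)\le h(A)+h(B).
\]
The joint entropies of $k$ random variables form a polymatroid \cite{Fuj}. Let $\cl(A)=\{x:h(A+x)=h(A)\}$, and call $A$ a \emph{flat} if $\cl(A)=A$. We use the standard facts that intersections of flats are flats, that $\cl(A)$ is the smallest flat containing $A$, and that $h(\cl(A))=h(A)$.

We say that $A$ \emph{generates} $\cl(A)$, and we let $\rho(F)$ be the least size of a generating set of a flat $F$. If $B$ is a smallest generating set of a flat, then every $B'\subseteq B$ satisfies $\rho(\cl(B'))=|B'|$ and $\cl(B')\cap B=B'$.

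With $\ell$ fixed, we call $h$ \emph{$\pi$-critical} if
\begin{enumerate}[i)]
\item $h(\{x\})\le1$ for all $x$, so that $h(F)\le\rho(F)$ for every flat $F$;
\item no flat has size $\ell$;
\item $h(A)>1+\pi(|A|-1)$ whenever $|A|\ge2$.
\end{enumerate}

We need a theorem of Frankl and Katona \cite{FK} together with its case of equality, so we include the proof.

\begin{lemma}\label{lem:FK}
Let $C_1,\dots,C_m$ be subsets of $X$, not necessarily distinct, such that $|\bigcap_{i\in I}C_i|\ne|I|-1$ for every nonempty $I\subseteq[m]$. Then $m\le|X|$. If $m=|X|$, then the sets cover $X$, and each $x\in C_i$ lies in exactly $|C_i|$ of them.
\end{lemma}

\begin{proof}
We use induction on $|X|$. No $C_i$ is empty. Let $a(x)$ be the number of sets containing $x$, and let $x\in C_i$. The $a(x)-1$ sets $(C_j\cap C_i)-x$ with $j\ne i$ and $x\in C_j$ satisfy the hypothesis on $C_i-x$. Hence $a(x)\le|C_i|$, and
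\[
m=\sum_i\sum_{x\in C_i}\frac1{|C_i|}\le\sum_i\sum_{x\in C_i}\frac1{a(x)}=\Big|\bigcup_iC_i\Big|\le|X|.
\]
If $m=|X|$, then equality holds throughout.
\end{proof}

The following application is due to Frankl and F\"uredi \cite{FF}.

\begin{lemma}\label{lem:FF}
Suppose that no flat has size $\ell$.
\begin{enumerate}[(a)]
\item Let $B\subseteq F$ with $|B|=\ell+1$. For $b\in B$, let $F_b\subseteq F$ be a flat with $F_b\cap B=B-b$. Then the sets $F_b\setminus B$ satisfy the hypothesis of Lemma~\ref{lem:FK} on $F\setminus B$.
\item Every flat $F$ with $\rho(F)>\ell$ has at least $2\ell+2$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
For nonempty $I\subseteq B$, the flat $\bigcap_{b\in I}F_b$ has size $\ell+1-|I|+|\bigcap_{b\in I}(F_b\setminus B)|$. This is not $\ell$, which proves (a). For (b), let $B$ consist of $\ell+1$ elements of a smallest generating set of $F$, and let $F_b=\cl(B-b)$. Then (a) and Lemma~\ref{lem:FK} give $|F\setminus B|\ge\ell+1$.
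\end{proof}

\subsection{Heavy sets}

We first record the weak form of F\"uredi's intersection semilattice theorem \cite{Fu} that we need. In a $k$-partite $k$-graph, we view an edge as a vector $(x_1,\dots,x_k)$ and write $x_A=(x_i)_{i\in A}$.

\begin{lemma}\label{lem:hom}
There is $\gamma=\gamma(k,\lambda)>0$ such that every $S^k_\lambda(\ell)$-free $k$-graph $H$ has a $k$-partite subgraph $H^*$ with $|H^*|\ge\gamma|H|$ and the following property. For each $\ell$-set $A\subseteq[k]$ there is $\sigma(A)\in[k]\setminus A$ such that, on $H^*$, the coordinate $x_{\sigma(A)}$ is a function of $x_A$.
\end{lemma}

\begin{proof}
For each $\ell$-set $S$ of positive degree, take a maximal sunflower with kernel $S$, and let $T(S)$ be the set of its vertices outside $S$. Then $|T(S)|\le\lambda k$, and every edge containing $S$ meets $T(S)$.

Choose, uniformly and independently, a part for each vertex, a vertex $v(S)\in T(S)$ for each $S$, and an index $\sigma(A)\notin A$ for each $A$. Keep an edge if it has one vertex in each part and $x_{\sigma(A)}=v(\{x_i:i\in A\})$ for all $A$. Each edge is kept with probability at least $k^{-k}(\lambda k^2)^{-2^k}$, which we take as $\gamma$.
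\end{proof}

In the next proof we measure degrees in a maximal subgraph that obeys the degree thresholds. This is a familiar device in balanced supersaturation, as in \cite{MS}.

\begin{lemma}\label{lem:heavy}
Let $0<\pi<1$, and suppose that there is no $\pi$-critical polymatroid on $[k]$. Then every $S^k_\lambda(\ell)$-free $k$-graph $H$ on $n\ge2$ vertices satisfies $\alpha(H)=\Omega(n^{1-\pi})$.
\end{lemma}

\begin{proof}
Let $p=2^{-k-3}\gamma n^{-\pi}$. Let $H'$ be a maximal subgraph of $H$ such that
\begin{equation}\label{eq:deg}
\deg_{H'}(S)\le p^{|S|-k}\qquad\text{whenever }1\le|S|\le k.
\end{equation}
Call such a set $S$ \emph{heavy} if $\deg_{H'}(S)=\lfloor p^{|S|-k}\rfloor$, and let $\mathcal H$ be the non-uniform hypergraph of heavy sets. The edges of $H'$ are heavy, and by maximality every other edge of $H$ contains a heavy set. So independent sets of $\mathcal H$ are independent in $H$. Since $\lfloor y\rfloor\ge y/2$ for $y\ge1$, double counting gives
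\[
\sum_{S\in\mathcal H}p^{|S|}\le2p^k\sum_{S\in\mathcal H}\deg_{H'}(S)\le2^{k+1}p^k|H'|.
\]

Suppose first that $p^k|H'|\le2^{-k-2}pn$. Sample each vertex with probability $p$, and delete one vertex from each heavy set in the sample. The result is independent and has expected size at least $pn/2$, as desired.

Otherwise, Lemma~\ref{lem:hom} gives $H^*\subseteq H'$ with $|H^*|>2^{-k-2}\gamma np^{1-k}$. Let $(x_1,\dots,x_k)$ be a uniformly random edge of $H^*$, and let $h(A)$ be the entropy of $x_A$ with logarithms to base $n$. Then $h$ satisfies i). It satisfies ii) because $\sigma(A)\in\cl(A)$ for every $\ell$-set $A$. For $|A|\ge2$, \eqref{eq:deg} shows that each value of $x_A$ has probability at most
\[
\frac{p^{|A|-k}}{|H^*|}<\frac{2^{k+2}}{\gamma}\cdot\frac{p^{|A|-1}}{n}<n^{-1-\pi(|A|-1)}.
\]
This gives iii). So $h$ is $\pi$-critical, a contradiction.
\end{proof}

\section{Key lemma and a proof of Theorem~\ref{thm:main}}\label{sec:key}

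Put $\pi_0=\frac{\ell-1}{2\ell}$, and note that $1+2\ell\pi_0=\ell$.

\begin{lemma}\label{lem:key}
Let $\ell\ge2$ and $k\ge2\ell+4$, and let $h$ be a $\pi_0$-critical polymatroid on $[k]$. Then $\ell$ is odd, $k$ is even, and $h$ has a flat of size $2\ell$.
\end{lemma}

The assumption on $k$ cannot be dropped. The rank functions of the Fano plane ($\ell=2$, $k=7$) and of $\mathrm{AG}(3,2)$ ($\ell=3$, $k=8$) are $\pi_0$-critical, and neither has a flat of size $2\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:heavy}, it is enough to rule out a $\pi$-critical polymatroid $h$ on $[k]$. In all three cases $\pi\ge\pi_0$, so such an $h$ is also $\pi_0$-critical. The first case then contradicts Lemma~\ref{lem:key}.

In the second case $h$ has a flat $F$ of size $2\ell$, either by Lemma~\ref{lem:key} or because $k=2\ell$. Lemma~\ref{lem:FF}(b) gives $h(F)\le\ell=1+\pi(2\ell-1)$, contrary to iii).

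In the third case iii) gives $h([k])>\ell+1$, so a smallest generating set $B$ of $[k]$ has at least $\ell+2$ elements. For $b\in B$, the flat $\cl(B-b)$ omits $b$ and has at least $2\ell+2$ elements by Lemma~\ref{lem:FF}(b). Hence $k=2\ell+3$ and $\cl(B-b)=[k]-b$. Two such flats meet in a flat $F$ of size $2\ell+1$. Now Lemma~\ref{lem:FF}(b) gives $h(F)\le\ell=1+2\ell\pi_0$, again contrary to iii).
\end{proof}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:proof}

In this section $\ell\ge3$, so $\pi_0\ge1/3$.

\subsection{Proof scheme}
\begin{description}
\item[Step 1] Bound the sizes of flats with at most $\ell+2$ generators.
\item[Step 2] Encode a flat with $\ell+2$ generators by a family of sets of size at most three.
\item[Step 3] Find two of these sets whose difference is a single point.
\item[Step 4] Find a flat made of $\ell+1$ pairs, all of whose unions are flats.
\item[Step 5] Pair up the remaining elements of $[k]$.
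\end{description}

\subsection{Step 1}
A flat $F$ with $|F|\ge2$ satisfies $1+\pi_0(|F|-1)<\rho(F)$. For $\rho(F)\le\ell$, $\rho(F)\le\ell+1$ and $\rho(F)\le\ell+2$, this says that $|F|$ is less than
\[
2\ell+1,\qquad 2\ell+3+\tfrac2{\ell-1}\qquad\text{and}\qquad 2\ell+5+\tfrac4{\ell-1},
\]
respectively. Together with Lemma~\ref{lem:FF}(b), we obtain the following.
\begin{enumerate}[(F1)]
\item $\rho(F)\le\ell$ if and only if $|F|\le2\ell$. No flat has size $\ell$ or $2\ell+1$.
\item If $\rho(F)=\ell+1$, then $|F|\in\{2\ell+2,2\ell+3\}$.
\item If $\rho(F)=\ell+2$, then either $|F|\le2\ell+5$, or $|F|=2\ell+6$ and $\ell\le4$.
\end{enumerate}

\subsection{Step 2}
As $k\ge2\ell+4$, we have $\rho([k])\ge\ell+2$. Let $B$ consist of $\ell+2$ elements of a smallest generating set of $[k]$. For $b\in B$, put
\[
K=\cl(B),\qquad X=K\setminus B,\qquad G_b=\cl(B-b),\qquad E_b=X\setminus G_b.
\]
Write $|K|=2\ell+2+c$, so that $|X|=\ell+c$. By (F2) and (F3), we have $1\le c\le4$, and $c=4$ only if $\ell\le4$.

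Call $b$ and $E_b$ \emph{full} if $|G_b|=2\ell+2$, that is, if $|E_b|=c-1$. Otherwise $|E_b|=c-2$ by (F2), and we call them \emph{short}. The \emph{degree} $d(x)$ of $x\in X$ is the number of $b$ with $x\in E_b$. For nonempty $I\subseteq B$, let $G_I=\bigcap_{b\in I}G_b$ and $E_I=\bigcup_{b\in I}E_b$. Then $|G_I|=|K|-|I|-|E_I|$, so (F1) gives
\begin{equation}\label{eq:avoid}
|I|+|E_I|\notin\{c+1,\ \ell+c+2\}.
\end{equation}

\begin{claim}\label{cl:reg}
Let $b$ be full and $x\in X\setminus E_b$. Then $x\notin E_{b'}$ for some $b'\ne b$, and $d(x)=|E_{b'}\setminus E_b|$ for every such $b'$.
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:FF}(a) to $B-b\subseteq G_b$ and the flats $G_b\cap G_{b'}$. The resulting $\ell+1$ sets $X\setminus(E_b\cup E_{b'})$ lie in $X\setminus E_b$, which has $\ell+1$ points. So we are in the case of equality in Lemma~\ref{lem:FK}. Taking complements in $X\setminus E_b$ gives the claim.
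\end{proof}

\begin{claim}\label{cl:four}
If $c=4$, then $|E_I|\ge4$ whenever $|I|=2$. If moreover $\ell=3$, then $|G_I|\le3$ whenever $|I|=4$.
\end{claim}

\begin{proof}
For $b\notin I$ we have $B\subseteq G_I\cup G_b$, and therefore $h(G_{I+b})\le h(G_I)+h(G_b)-h(K)$. By iii), $h(K)>\ell+5\pi_0$. So for $|I|\ge2$, induction gives
\[
h(G_I)<|I|(\ell+1)-(|I|-1)(\ell+5\pi_0).
\]
For $|I|=2$ the right side is $\ell+2-5\pi_0\le\ell+\pi_0$. Then iii) and (F1) give $|G_I|\le2\ell$, that is, $|E_I|\ge4$. For $\ell=3$ and $|I|=4$ the right side is $2=1+3\pi_0$, so $|G_I|\le3$.
\end{proof}

\subsection{Step 3}
We show that $|E_{b'}\setminus E_b|=1$ for some full $b$ and some $b'$.

First, some index is full. Suppose instead that all the sets have size $c-2$. If $c=2$, any three indices violate \eqref{eq:avoid}. If $c=3$, then \eqref{eq:avoid} forbids both two distinct singletons and three equal ones. If $c=4$, then Claim~\ref{cl:four} gives $\ell+2$ disjoint pairs on $\ell+4$ points. Each case is impossible.

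Now suppose that our assertion fails. For full $b$ and $b'\ne b$, \eqref{eq:avoid} rules out $E_{b'}\subseteq E_b$, so $|E_{b'}\setminus E_b|\ge2$. Hence $c\ge3$. By Claim~\ref{cl:reg}, every point outside a full set has degree at least two. If $c=3$, then all the sets are full and pairwise disjoint, which contradicts this.

Let $c=4$. A short set would be disjoint from every full set, and by Claim~\ref{cl:four} from every other short set. Its points would then have degree one. So all the sets are triples, and any two share at most one point. Since $3(\ell+2)>2(\ell+4)$, three of them pass through a common point, and these cover seven points. For $\ell=4$ this violates \eqref{eq:avoid}. For $\ell=3$ they cover $X$, so a fourth triple avoids the common point and meets each of them exactly once. Together with two of them it covers six points, which again violates \eqref{eq:avoid}.

\subsection{Step 4}
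Take $b$ and $b'$ from Step 3, and let $Y=X\setminus(E_b\cup E_{b'})$. Then $|Y|=\ell$, and by Claim~\ref{cl:reg} every point of $Y$ has degree one.

No set $E_a$ contains $Y$. Otherwise $\ell=3$ and $c=4$, and $G_{B-a}$ contains the four elements of $Y+a$, contrary to Claim~\ref{cl:four}. So every $E_a$ misses a point of $Y$, and Claim~\ref{cl:reg} gives $|E_a\setminus E_b|=1$ for all $a\ne b$. These $\ell+1$ singletons cover the $\ell+1$ points of $X\setminus E_b$, so they are distinct.

It follows that the sets $G_b\setminus G_a$ with $a\ne b$ partition $G:=G_b$ into pairs $P_1,\dots,P_{\ell+1}$. Every union $P_I=\bigcup_{i\in I}P_i$ is an intersection of flats, and so is a flat. In particular, \emph{there is a flat of size $2\ell$, and $\ell$ is odd}. Moreover,
\begin{equation}\label{eq:union}
\text{every flat $F\subseteq G$ with $|F|\ge\ell$ is a union of pairs.}
\end{equation}
Indeed, if $F$ contains exactly one element of some pair, then the flats $F\cap P_I$ take every size from $0$ to $|F|$, including $\ell$.

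\subsection{Step 5}
Let $z\in[k]\setminus G$. We first show that $G+z$ is not a flat. Suppose it is, and let $|I|=\ell-1$. Let $F$ be generated by $z$ and one element of each $P_i$ with $i\in I$. Then $F\subseteq G+z$, and $\ell<|F|\le2\ell$ by (F1). By \eqref{eq:union}, $F\cap G$ is a union of at most $\ell-1$ pairs, so $F=P_I+z$. Intersecting such flats gives a flat that consists of $z$ and $(\ell-1)/2$ pairs. It has size $\ell$, a contradiction.

For $i\in[\ell+1]$, let $F_i(z)=\cl((G\setminus P_i)+z)$. By (F1) we have $\rho(F_i(z))\le\ell+1$, so $|F_i(z)|\le2\ell+3$. This flat cannot contain $G$, because it would then equal $G+z$. By \eqref{eq:union},
\[
F_i(z)=(G\setminus P_i)\cup Y_i,\qquad\text{where }z\in Y_i\subseteq[k]\setminus G\text{ and }|Y_i|\le3.
\]
No flat has size $2\ell+1$, so $|Y_i\cap Y_j|\le2$ for $i\ne j$.

Let $J\subseteq[\ell+1]$ have size $(\ell+3)/2\ge3$. The flat $\bigcap_{j\in J}F_j(z)$ has size $\ell-1+|\bigcap_{j\in J}Y_j|$. This is not $\ell$, so $|\bigcap_{j\in J}Y_j|=2$. Taking $J\supseteq\{1,2,i\}$, we see that $Y_1\cap Y_2$ has two elements and lies in every $Y_i$. Therefore
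\[
\bigcap_{i=1}^{\ell+1}F_i(z)=\{z,z'\}\qquad\text{for some }z'\notin G+z.
\]

\subsection{Completing the proof}
Since $z'\in F_i(z)$, we have $F_i(z')\subseteq F_i(z)$ for every $i$. Hence $(z')'=z$. So $z\mapsto z'$ is an involution of $[k]\setminus G$ without fixed points. As $|G|$ is even, so is $k$. Together with Step 4, this proves Lemma~\ref{lem:key} for $\ell\ge3$.\qed

\section*{Appendix A: Proof of Lemma~\ref{lem:key} for $\ell=2$}

We must show that there is no $\frac14$-critical polymatroid on $k\ge8$ points. Suppose that $h$ is one. By iii), a set $A$ has at most $4$, $6$, $8$ or $12$ points if $h(A)\le2$, $h(A)<5/2$, $h(A)\le3$ or $h(A)\le4$, respectively. Also $h(A)>3/2$ if $|A|=3$.

For $x\ne y$, call $\overline{xy}=\cl(\{x,y\})$ a \emph{line}. It has three or four points. For a flat $T$ of size three, let $Z(T)$ be the set of $z\notin T$ such that $T+z$ is a flat.

\medskip\noindent\textbf{Case (1):} \emph{$Z(T)$ is empty for every $T$.}

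Then two lines share at most one point. If $F$ is a flat and $y\notin F$, then the lines $\overline{xy}$ with $x\in F$ each meet $F$ only in $x$. Hence $|\cl(F+y)|\ge2|F|+1$.

A line with four points would give a flat with $h\le3$ and at least nine points. So all lines have three points, which makes $k$ odd and thus $k\ge9$. Start from a line and add two points in turn. The first step gives a flat with seven or eight points. The second gives a flat with $h\le4$ and at least $15$ points, a contradiction.

\medskip\noindent\textbf{Case (2):} \emph{$Z(T)$ is nonempty for some $T$.}

We begin with some facts that hold for every flat $T$ of size three. Any two points of $T$ generate $T$. So for $t\in T$ and $z\in Z(T)$ we have $\overline{tz}=T+z$, and hence $h(T+z)\le2$.

Let $z,z'\in Z(T)$ be distinct. The line $\overline{zz'}$ avoids $T$, since otherwise it has five points. By submodularity, $h(T+z+z')\le4-h(T)<5/2$. So $\cl(T+z+z')$ has six points, and $\overline{zz'}=\{z,z',w\}$ for some $w$. For $t\in T$, the line $\overline{tw}$ contains neither $z$ nor $z'$, again because it would have five points. Thus $\overline{tw}=T+w$ and $w\in Z(T)$. We have shown that \emph{two points of $Z(T)$ span a three-point line inside $Z(T)$}.

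If $|Z(T)|>3$, then some three points of $Z(T)$ generate at least seven points of $Z(T)$, as in Case~(1). Together with $T$, this gives ten points with $h\le h(T)+3(2-h(T))<3$, which is impossible. So $|Z(T)|\le3$.

Now fix $T$ and $z\in Z(T)$, and let $Q=T+z$. As $k\ge8$, there is $y\notin T\cup Z(T)$. The flat $F=\cl(Q+y)$ has $h(F)\le3$, so $|F|\le8$. For $x\in Q$, the line $\overline{xy}$ meets $Q$ only in $x$, since otherwise it contains $T$ and equals $T+y$. Hence each of these four lines contains one of the at most three points of $F\setminus(Q+y)$.

Two of them, say $\overline{xy}$ and $\overline{x'y}$, therefore share two points. Their intersection is then a flat $T'$ of size three that is disjoint from $Q$, and $x,x'\in Z(T')$. So $\overline{xx'}$ has three points and lies in $Z(T')$. This forces $\overline{xx'}=T=Z(T')$.

Let $y'\in T'$. The line $\overline{y'z}$ avoids $T$, since otherwise it contains $Q+y'$. It contains no second point of $T'$, because $z\notin Z(T')$. But $F\setminus(Q\cup T')$ has at most one point. So this set is a single point $w$, and $\overline{y'z}=\{y',z,w\}$ for each $y'\in T'$. Two of these lines meet in a flat of size two, contradicting ii).\qed

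\begin{thebibliography}{99}

\bibitem{AKPSS} M. Ajtai, J. Koml\'os, J. Pintz, J. Spencer, and E. Szemer\'edi, \emph{Extremal uncrowded hypergraphs}, J. Combin. Theory Ser. A \textbf{32} (1982).

\bibitem{BLM} T. Bohman, X. Liu, and D. Mubayi, \emph{Independent sets in hypergraphs omitting an intersection}, Random Structures Algorithms \textbf{61} (2022).

\bibitem{CM} J. Cooper and D. Mubayi, \emph{Sparse hypergraphs with low independence number}, Combinatorica \textbf{37} (2017).

\bibitem{DLR} R. A. Duke, H. Lefmann, and V. R\"odl, \emph{On uncrowded hypergraphs}, Random Structures Algorithms \textbf{6} (1995).

\bibitem{FF} P. Frankl and Z. F\"uredi, \emph{Forbidding just one intersection}, J. Combin. Theory Ser. A \textbf{39} (1985).

\bibitem{FK} P. Frankl and G. O. H. Katona, \emph{If the intersection of any $r$ sets has a size $\ne r-1$}, Discrete Math. \textbf{27} (1979).

\bibitem{Fuj} S. Fujishige, \emph{Polymatroidal dependence structure of a set of random variables}, Inform. and Control \textbf{39} (1978).

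\bibitem{Fu} Z. F\"uredi, \emph{On finite set-systems whose every intersection is a kernel of a star}, Discrete Math. \textbf{47} (1983).

\bibitem{MS} R. Morris and D. Saxton, \emph{The number of $C_{2\ell}$-free graphs}, Adv. Math. \textbf{298} (2016).

\bibitem{RSZ} V. R\"odl, M. Sales, and Y. Zhao, \emph{Independence number of hypergraphs under degree conditions}, Random Structures Algorithms \textbf{63} (2023).

\bibitem{RS} V. R\"odl and E. \v{S}i\v{n}ajov\'a, \emph{Note on independent sets in Steiner systems}, Random Structures Algorithms \textbf{5} (1994).

\bibitem{Sp} J. Spencer, \emph{Tur\'an's theorem for $k$-graphs}, Discrete Math. \textbf{2} (1972).

\end{thebibliography}
\end{document}
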